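\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{obs}[thm]{Observation}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{TP}{Theorem~\ref{thm:positive}}
\newtheorem*{TN}{Theorem~\ref{thm:negative}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Hausdorff Measure of Typical Slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if $E\subseteq\R^2$ is Borel, $1<s<2$ and $\Hm^s(E)>0$, then in almost every direction ``many'' lines meet $E$ in a set of infinite Hausdorff measure for the gauge $r^{s-1}\varphi(r)$, provided that $\int_0^1\varphi(r)^{-1/(2-s)}\frac{dr}{r}<\infty$. If the integral diverges, there is an Ahlfors $s$-regular set which almost every line meets in measure zero. This gives the exact form of Marstrand's slicing theorem.

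We also consider slices of codimension $m$ in $\R^d$. For all $1\le m<s<d$, we determine exactly which gauges $r^{s-m}\log^p(e/r)$ are guaranteed to give typical slices positive measure. The critical value of $p$ is a piecewise linear function of $s$, constant on certain intervals.
\end{abstract}

\maketitle

\section{Introduction}

Let $E\subseteq\R^d$ have positive $s$-dimensional Hausdorff measure, and let $1\le m<s$ be an integer. One would like to know how large the slices
\begin{equation*}
E_{V,z}=\{x\in E:\pi_Vx=z\}
\end{equation*}
must be, where $\pi_V$ is the orthogonal projection onto a typical $m$-dimensional subspace $V$. For dimension, the answer is classical. Marstrand \cite{Marstrand54} in the plane and Mattila \cite{Mattila75} in general proved that if $0<\Hm^s(E)<\infty$, then the typical slice through a typical point of $E$ has dimension $s-m$ and finite $\Hm^{s-m}$ measure. However, Marstrand also showed that this measure can be zero. This leaves the \emph{endpoint problem} for slices: for which gauges
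\begin{equation*}
g(r)=r^{s-m}\varphi(r)
\end{equation*}
must typical slices have positive $\Hm^g$ measure?

We now discuss some earlier work. The energy method behind Mattila's capacity inequalities \cite{Mattila81} shows that $\varphi(r)=\log^p(e/r)$ suffices when $p>1$. D\k{a}browski, Orponen and Villa \cite{DOV22} proved that the projections of an $s$-Frostman measure lie in $L^{1+q}$ on average for $q<\frac{d-m}{d-s}$. An estimate of this kind leads, by the argument of Section 4, to the better condition $p>\frac{d-s}{d-m}$. For self-similar and related sets, the measure of slices was studied by Kempton \cite{Kempton16} and Rapaport \cite{Rapaport16}. Finally, Beresnevich, Falconer, Velani and Zafeiropoulos \cite{BFVZ19} considered the corresponding problem of gauges for projections. To our knowledge, the critical exponent for slices was not known for any $d$, $m$ and $s$.

Our first result finds this exponent in every case. Let $\ell=\lceil s\rceil$ and define
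\begin{equation*}
p_*=
\begin{cases}
\max\left\{\dfrac{\ell-s}{\ell-m},\ \dfrac{1}{\ell-m+1}\right\}&\text{if } m<s\le d-1,\\[3mm]
\dfrac{d-s}{d-m}&\text{if } d-1<s<d.
\end{cases}
\end{equation*}
We say that $E$ has \emph{$g$-large slices} if, for almost every $V$, we have $\Hm^g(E_{V,z})>0$ for all $z$ in a subset of $V$ of positive Lebesgue measure.

\begin{thm}\label{thm:main}
Let $1\le m<s<d$, $p\ge0$ and $g(r)=r^{s-m}\log^p(e/r)$. Then every Borel set $E\subseteq\R^d$ with $\Hm^s(E)>0$ has $g$-large slices if and only if $p>p_*$.
\end{thm}

For instance, for slices by planes in $\R^3$, the exponent $p_*$ is $2-s$ on $(1,\frac32]$, is $\frac12$ on $[\frac32,2]$, and is $\frac{3-s}{2}$ on $[2,3)$. In general, $p_*<\frac{d-s}{d-m}$ whenever $s<d-1$.

In a large range we can go beyond the logarithmic scale and give a necessary and sufficient condition on $\varphi$. Throughout, $\varphi:(0,1]\to[1,\infty)$ is non-increasing, and $g(r)=r^{s-m}\varphi(r)$ is non-decreasing for small $r$ and tends to $0$ with $r$. We write $\gamma=1/p_*$, and we consider the condition
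\begin{itemize}
\item[\textup{(E)}] $s>d-1$, or $\ell-s>\dfrac{\ell-m}{\ell-m+1}$.
\end{itemize}
Note that (E) always holds for slices by lines.

\begin{thm}\label{thm:test}
Let $1\le m<s<d$ satisfy \textup{(E)}. Then every Borel set $E\subseteq\R^d$ with $\Hm^s(E)>0$ has $g$-large slices if and only if
\begin{equation*}
\int_0^1\varphi(r)^{-\gamma}\,\frac{dr}{r}<\infty.
\end{equation*}
\end{thm}

In particular, this solves the problem completely in Marstrand's original setting.

\begin{cor}
Let $1<s<2$ and $g(r)=r^{s-1}\varphi(r)$. Then every Borel set $E\subseteq\R^2$ with $\Hm^s(E)>0$ has $g$-large slices if and only if $\int_0^1\varphi(r)^{-1/(2-s)}\frac{dr}{r}<\infty$.
\end{cor}

Both theorems follow from two more precise statements. Call an exponent $q$ \emph{admissible} if $0<q<\gamma$, or if $q=\gamma$ and (E) holds.

\begin{thm}\label{thm:positive}
Suppose that $\int_0^1\varphi(r)^{-q}\frac{dr}{r}<\infty$ for some admissible $q$, and let $E\subseteq\R^d$ be Borel with $\Hm^s(E)>0$. Then $E$ has $g$-large slices. Moreover, if $\Hm^s(E)<\infty$, then for almost every $V$,
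\begin{equation*}
\Hm^g(E_{V,\pi_Vx})=\infty\qquad\text{for $\Hm^s$-almost every }x\in E.
\end{equation*}
\end{thm}

The converse holds for all parameters, and even among regular sets.

\begin{thm}\label{thm:negative}
Suppose that $\int_0^1\varphi(r)^{-\gamma}\frac{dr}{r}=\infty$. Then there is a compact Ahlfors $s$-regular set $E\subseteq\R^d$ such that, for almost every $V$, we have $\Hm^g(E_{V,z})=0$ for almost every $z\in V$.
\end{thm}

Theorem \ref{thm:test} is immediate from these. So is Theorem \ref{thm:main}: if $p>p_*$, there is some $q<\gamma$ with $pq>1$, while if $p\le p_*$, then $p\gamma\le1$. When (E) fails, we do not prove that $q=\gamma$ suffices in Theorem \ref{thm:positive}. Thus in that range we settle the logarithmic scale, including its endpoint, but not every $\varphi$.

We now describe the organization of the paper. Section 2 fixes notation and introduces Gaussian projections, which make the later computations explicit. It also contains a version of the high--low decomposition of Guth, Solomon and Wang \cite{GSW19}.

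Section 3 proves a projection theorem, which bounds the probability that a slice carries much more than its expected mass. Following an idea of Drury \cite{Drury84}, we expand a moment as an integral over tuples of points. We then divide the scales into intervals of a fixed length. On each interval, either the mass near the plane spanned by the tuple is inherited from coarser scales, or it produces a large high frequency term.

Section 4 applies the projection theorem in every dyadic cube to obtain Theorem \ref{thm:positive}.

Section 5, which proves Theorem \ref{thm:negative}, is independent of Sections 2--4. The example is covered by thin plates, which turn slowly as the scale decreases. Cantor sets with slowly turning pieces go back to \cite{Marstrand54}; our task is to find the right shape and speed.

\begin{remark}
A reader interested only in the plane can skip Sections 3.1 and 3.2, since the case $s>d-1$ uses no higher moments.
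\end{remark}

\bigskip

\section{Preliminaries}

\subsection{Frostman measures}
We fix $1\le m<s<d$ and write
\begin{equation*}
c=\ell-m\ge1,\qquad \beta=s-\ell+1\in(0,1].
\end{equation*}
Thus $s-m=c-1+\beta$. We have $\gamma=\frac{c}{1-\beta}$ when (E) holds, and $\gamma=c+1$ otherwise. The second alternative in (E) says that $\beta(c+1)<1$. Constants implicit in $\lesssim$ depend only on $d,m,s$ and any indicated subscripts.

By a \emph{Frostman measure} we mean a Borel measure $\mu$ on $[0,1]^d$ with $\mu(B(x,r))\le r^s$ for all $x$ and $r$. Its total mass satisfies $\|\mu\|\lesssim1$.

\begin{obs}\label{obs:plate}
If $\mu$ is a Frostman measure and $A$ is an affine subspace of dimension at most $c$, then for every $\rho>0$,
\begin{equation*}
\mu\{y:\dist(y,A)\le\rho\}\lesssim\rho^{s-c}=\rho^{m}\rho^{\beta-1}.
\end{equation*}
\end{obs}

Indeed, for $\rho\le1$ the relevant part of $[0,1]^d$ is covered by $O(\rho^{-c})$ balls of radius $\rho$. For $\rho>1$ the bound is trivial, since $s>c$.

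We use the following standard facts; see \cite{Mattila95} and, for the first, \cite{Davies52}. Every Borel set with $\Hm^s(E)>0$ contains a compact set of positive and finite $\Hm^s$ measure. If $\Hm^s(E)<\infty$, then by the upper density theorem $E$ is, up to a null set, a countable union of compact sets $K$ such that a positive multiple of a translate of $\Hm^s|_K$ is a Frostman measure.

\subsection{Gaussian projections}
Let $G$ be an $m\times d$ matrix with independent standard Gaussian entries, and let $\Prob$ be its law. The row space $V$ of $G$ has the invariant distribution on the Grassmannian, and $G$ has the same fibres as $\pi_V$. So we may work with $G$ in place of $\pi_V$. Let $\Omega_\kappa$ be the set of matrices whose $m$ singular values are all at least $\kappa>0$.

Fix a Frostman measure $\mu$. For $z\in\R^m$ and $\rho>0$, define
\begin{equation*}
\Gamma_\rho(z)=(2\pi\rho^2)^{-m/2}e^{-|z|^2/2\rho^2},\qquad
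f_\rho(z)=\int\Gamma_\rho(z-Gy)\,d\mu(y),
\end{equation*}
and let $f=\liminf_{n\to\infty}f_{2^{-n}}$. These are Borel functions of $(G,z)$. If the pushforward $G\mu$ is absolutely continuous, then $f$ is its density. For a function $\Phi\ge0$ of $(G,z)$ we write
\begin{equation*}
\langle\Phi\rangle=\iint\Phi(G,Gx)\,d\mu(x)\,d\Prob(G).
\end{equation*}

We record two elementary properties. First,
\begin{equation}\label{eq:compare}
f_\sigma\le(b/\sigma)^mf_b\qquad\text{for }0<\sigma\le b.
\end{equation}
Second, if the rows of a random matrix $G$ are independent centered Gaussian vectors with covariance $\Sigma$, then the coordinates of $Gv$ are independent with variance $v^T\Sigma v$. Hence
\begin{equation}\label{eq:gauss}
\E\,\Gamma_\rho(Gv)=(2\pi)^{-m/2}\left(\rho^2+v^T\Sigma v\right)^{-m/2}.
\end{equation}

\subsection{A high--low lemma}
The next lemma says that a projection is rarely much denser at a fine scale than at a given coarse scale.

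\begin{lem}\label{lem:highlow}
For almost every $G$, the measure $G\mu$ has a density in $L^2$. Moreover, there is a constant $C_1=C_1(d,m)$ such that, for every $b>0$, there is a function $h\ge0$ of $(G,z)$ with the following properties.
\begin{itemize}
\item[\textup{(H1)}] For almost every $G$, we have $f_\rho\le C_1f_b+h$ everywhere, for all $0<\rho\le b$. Consequently $f\le C_1f_b+h$.
\item[\textup{(H2)}] $\langle h\,\one_{\{h\ge C_1f_b\}}\rangle\lesssim b^{s-m}\|\mu\|$.
\end{itemize}
\end{lem}

\begin{proof}
By the Frostman condition,
\begin{equation*}
\E\,|\widehat{G\mu}(\xi)|^2=\iint e^{-|\xi|^2|x-y|^2/2}\,d\mu(x)\,d\mu(y)\lesssim\|\mu\|\min\{1,|\xi|^{-s}\}.
\end{equation*}
Since $s>m$, the first claim follows. Let $\tau=b/\sqrt{d+1}$ and write $f=f^{\mathrm{lo}}+f^{\mathrm{hi}}$, where
\begin{equation*}
f^{\mathrm{lo}}=\sum_{i=1}^d(-1)^{i+1}\binom di f_{\tau\sqrt i}.
\end{equation*}
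The Fourier transform of $f^{\mathrm{hi}}$ is $(1-e^{-\tau^2|\xi|^2/2})^d\,\widehat{G\mu}(\xi)$. As $0<s-m<4d$, Plancherel's theorem gives
\begin{equation*}
\E\,\|f^{\mathrm{hi}}\|_2^2\lesssim\|\mu\|\int_{\R^m}|\xi|^{-s}\min\{1,\tau|\xi|\}^{4d}\,d\xi\lesssim b^{s-m}\|\mu\|.
\end{equation*}
Set $h=\sup_{\rho>0}|f^{\mathrm{hi}}|*\Gamma_\rho$. The Hardy--Littlewood maximal theorem gives $\|h\|_2\lesssim\|f^{\mathrm{hi}}\|_2$.

If $\rho\le\tau$, then $f^{\mathrm{lo}}*\Gamma_\rho$ is a combination of functions $f_\sigma$ with $\tau\le\sigma\le b$. By \eqref{eq:compare}, its absolute value is at most $C_1f_b$, where $C_1=2^d(d+1)^{m/2}$. This proves (H1) for $\rho\le\tau$. For $\tau\le\rho\le b$, we apply \eqref{eq:compare} directly.

Finally, $f\le2h$ wherever $h\ge C_1f_b$. Therefore
\begin{equation*}
\langle h\,\one_{\{h\ge C_1f_b\}}\rangle=\E\int_{\{h\ge C_1f_b\}}hf\,dz\le2\,\E\|h\|_2^2,
\end{equation*}
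which proves (H2).
\end{proof}

\bigskip

\section{Projection theorem}

This section is devoted to the following estimate.

\begin{thm}\label{thm:projection}
Let $\mu$ be a Frostman measure, let $q$ be admissible, and let $\kappa>0$. Then for every $M>0$,
\begin{equation*}
\langle\one_{\Omega_\kappa}\one_{\{f>M\}}\rangle\lesssim_{q,\kappa}M^{-q}\|\mu\|.
\end{equation*}
\end{thm}

The factor $\|\mu\|$ is important, since it will let us sum over cubes. For $s>d-1$, the theorem is the weak type endpoint of the estimate in \cite{DOV22}. For smaller $s$, we need to control the moment
\begin{equation*}
F(a)=\langle f_a^{\,c+1}\rangle,\qquad 0<a\le1.
\end{equation*}
Note that $F(a)\lesssim a^{-m(c+1)}\|\mu\|$, so $F(a)$ is finite.

\subsection{Conditioning on a tuple}
Fix an integer $J\ge1$ and scales $a$ and $b=2^Ja\le1$. Let $h$ be the function given by Lemma \ref{lem:highlow} for this $b$. For a tuple $t=(x,y_1,\ldots,y_c)$ of points in $[0,1]^d$, put $v_i=y_i-x$ and define
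\begin{equation*}
W(t)=\E\prod_{i=1}^c\Gamma_a(Gv_i),\qquad
d\Prob_t(G)=\frac1{W(t)}\prod_{i=1}^c\Gamma_a(Gv_i)\,d\Prob(G).
\end{equation*}
Informally, $\Prob_t$ conditions $G$ to send the whole tuple into a ball of radius $a$. We write $\E_t$ for its expectation. Expanding $f_a^c$ shows that, for every $\Phi\ge0$,
\begin{equation}\label{eq:expand}
\langle f_a^c\,\Phi\rangle=\int W(t)\,\E_t\Phi(G,Gx)\,d\mu^{c+1}(t).
\end{equation}

Under $\Prob_t$, the rows of $G$ are independent centered Gaussian vectors with covariance
\begin{equation*}
\Sigma=\Big(I+a^{-2}\sum_{i=1}^cv_iv_i^T\Big)^{-1}.
\end{equation*}
Let $N(v)=(v^T\Sigma v)^{1/2}$. The matrix $\Sigma$ preserves $L=\operatorname{span}\{v_1,\ldots,v_c\}$ and is the identity on $L^\perp$. Hence $N(v)\ge\dist(v,L)$, however degenerate the tuple may be. We define
\begin{equation*}
u_\rho=\E_tf_\rho(Gx),\qquad H_\rho=\rho^{-m}\mu\{y:N(y-x)\le\rho\},
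\end{equation*}
and we let $H$ be the maximum of $H_\rho$ over $\rho\in\{a,2a,4a,\ldots,b\}$. Observation \ref{obs:plate} implies that
\begin{equation}\label{eq:Hbound}
H\lesssim a^{\beta-1}.
\end{equation}

By \eqref{eq:gauss},
\begin{equation*}
u_a=(2\pi)^{-m/2}\int\left(a^2+N(y-x)^2\right)^{-m/2}d\mu(y).
\end{equation*}
The points with $N(y-x)>b$ contribute at most $2^{m/2}u_b$. Splitting the remaining points according to the dyadic size of $N(y-x)$, we obtain
\begin{equation}\label{eq:ua}
u_a\lesssim u_b+JH.
\end{equation}

The following lemma is the dichotomy described in the introduction.

\begin{lem}\label{lem:dichotomy}
There is a constant $C_2=C_2(d,m,s)$ such that the function
\begin{equation*}
\Phi=h\,\one_{\{h\ge C_1f_b\}}\one_{\{f_a\le C_2Ja^{\beta-1}\}}
\end{equation*}
satisfies $u_a\lesssim J\left(u_b+\E_t\Phi(G,Gx)\right)$ for every tuple $t$.
\end{lem}

\begin{proof}
Put $\lambda=2^{-m/2-1}$, $c_0=\lambda(2\pi)^{-m/2}$ and $A_0=8C_1/(c_0\lambda)$. If $H\le A_0u_b$, the conclusion follows from \eqref{eq:ua}. So assume that $H>A_0u_b$. Then \eqref{eq:ua} gives $u_a\lesssim JH$.

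Choose $\rho\in\{a,2a,\ldots,b\}$ with $H_\rho=H$, and consider
\begin{equation*}
X=\frac{(2\pi)^{m/2}}{H}\int_{\{N(y-x)\le\rho\}}\Gamma_\rho(G(y-x))\,d\mu(y).
\end{equation*}
We have $0\le X\le1$, and $\E_tX\ge2\lambda$ by \eqref{eq:gauss}. Thus $X\ge\lambda$ with probability at least $\lambda$, and in that event $f_\rho(Gx)\ge c_0H$. On the other hand, Markov's inequality gives
\begin{equation*}
\Prob_t\left(C_1f_b(Gx)>\frac{c_0H}{2}\right)\le\frac\lambda4,\qquad
\Prob_t\left(f_a(Gx)>\frac{4u_a}{\lambda}\right)\le\frac\lambda4.
\end{equation*}
So, with probability at least $\lambda/2$, the inequalities
\begin{equation*}
f_\rho\ge c_0H,\qquad C_1f_b\le\frac{c_0H}{2},\qquad f_a\le\frac{4u_a}{\lambda}
\end{equation*}
all hold at $Gx$. By (H1), the first two imply that $h\ge c_0H/2\ge C_1f_b$. By \eqref{eq:Hbound}, the third implies that $f_a\le C_2Ja^{\beta-1}$ for a suitable $C_2$. Therefore $\E_t\Phi\ge\lambda c_0H/4$, and $u_a\lesssim JH\lesssim J\,\E_t\Phi$.
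\end{proof}

\subsection{Summing over the scales}
The inherited case costs a factor which is polynomial in $J$, while the scale changes by $2^J$. For large $J$, this cost is smaller than any power of the scale.

\begin{prop}\label{prop:moment}
Suppose that $\eta>0$ and $\eta\ge1-\beta(c+1)$. Then
\begin{equation*}
F(a)\lesssim_\eta a^{-\eta}\|\mu\|\qquad\text{for all }0<a\le1.
\end{equation*}
\end{prop}

\begin{proof}
Let $b=2^Ja\le1$. We integrate Lemma \ref{lem:dichotomy} against $W\,d\mu^{c+1}$. By \eqref{eq:expand},
\begin{equation*}
F(a)\lesssim J\langle f_a^cf_b\rangle+J\langle f_a^c\,\Phi\rangle.
\end{equation*}
H\"older's inequality gives $\langle f_a^cf_b\rangle\le F(a)^{\frac c{c+1}}F(b)^{\frac1{c+1}}$. The definition of $\Phi$ and (H2) give
\begin{equation*}
\langle f_a^c\,\Phi\rangle\lesssim(Ja^{\beta-1})^c\,b^{s-m}\|\mu\|\lesssim_Ja^{\beta(c+1)-1}\|\mu\|\le a^{-\eta}\|\mu\|.
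\end{equation*}
Since $F(a)$ is finite, we conclude that
\begin{equation*}
F(a)\le CJ^{c+1}F(2^Ja)+C_J\,a^{-\eta}\|\mu\|,
\end{equation*}
where $C$ is independent of $J$. Now fix $J$ so large that $CJ^{c+1}\le2^{J\eta-1}$. Then $\Psi(a)=a^\eta F(a)$ satisfies
\begin{equation*}
\Psi(a)\le\tfrac12\Psi(2^Ja)+C_J\|\mu\|\qquad\text{for }a\le2^{-J}.
\end{equation*}
For $2^{-J}<a\le1$ we trivially have $\Psi(a)\lesssim_J\|\mu\|$. Iterating completes the proof.
\end{proof}

\subsection{Proof of the projection theorem}

\begin{proof}[Proof of Theorem \ref{thm:projection}]
The estimate is trivial for bounded $M$, so it suffices to bound the set where $f>2C_1M$ for large $M$. For any $b$, at a point where $f>2C_1M$ and $f_b\le M$, (H1) implies that $h>C_1M\ge C_1f_b$. Hence, by (H2),
\begin{equation}\label{eq:split}
\langle\one_{\Omega_\kappa}\one_{\{f>2C_1M\}}\rangle\lesssim\langle\one_{\Omega_\kappa}\one_{\{f_b>M\}}\rangle+\frac{b^{s-m}}{M}\|\mu\|.
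\end{equation}
It remains to choose $b$.

\vspace{2mm}
\noindent\textbf{The case $s>d-1$:} Here $\beta<1$, and $\ker G$ has dimension $d-m=c$. For $G\in\Omega_\kappa$ we have $|G(y-x)|\ge\kappa\dist(y,x+\ker G)$. Summing Observation \ref{obs:plate} over dyadic distances gives
\begin{equation*}
f_b(Gx)\lesssim_\kappa b^{\beta-1}.
\end{equation*}
Take $b=C_\kappa M^{-1/(1-\beta)}$, with $C_\kappa$ so large that the first term in \eqref{eq:split} vanishes. Since $s-m=c-1+\beta$, the second term is $\lesssim_\kappa M^{-c/(1-\beta)}\|\mu\|=M^{-\gamma}\|\mu\|$.

\vspace{2mm}
\noindent\textbf{The case $s\le d-1$ and $\beta(c+1)<1$:} Take $b=M^{-1/(1-\beta)}$. The second term in \eqref{eq:split} is again $M^{-\gamma}\|\mu\|$. By Proposition \ref{prop:moment} with $\eta=1-\beta(c+1)$, the first term is at most
\begin{equation*}
M^{-(c+1)}F(b)\lesssim b^{(1-\beta)(c+1)}\,b^{\beta(c+1)-1}\|\mu\|=b^c\|\mu\|=M^{-\gamma}\|\mu\|.
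\end{equation*}

\vspace{2mm}
\noindent\textbf{The case $s\le d-1$ and $\beta(c+1)\ge1$:} Now (E) fails, so $q<\gamma=c+1$. Take $b=M^{-c/(s-m)}$, so that the second term in \eqref{eq:split} is $M^{-(c+1)}\|\mu\|$. Proposition \ref{prop:moment} applies with every $\eta>0$, and bounds the first term by $O_\eta(M^{-(c+1)}b^{-\eta}\|\mu\|)$. For small enough $\eta$, this is $O_q(M^{-q}\|\mu\|)$.
\end{proof}

\bigskip

\section{Hausdorff measure of slices}

We now pass from densities of projections to measures of slices.

\begin{TP}
Suppose that $\int_0^1\varphi(r)^{-q}\frac{dr}{r}<\infty$ for some admissible $q$, and let $E\subseteq\R^d$ be Borel with $\Hm^s(E)>0$. Then $E$ has $g$-large slices. Moreover, if $\Hm^s(E)<\infty$, then for almost every $V$, we have $\Hm^g(E_{V,\pi_Vx})=\infty$ for $\Hm^s$-almost every $x\in E$.
\end{TP}

\begin{proof}
By the facts in Section 2.1, it suffices to prove the following. If $\mu\ne0$ is a Frostman measure with support $K$, then for almost every $G$,
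\begin{equation}\label{eq:goal}
\Hm^g(K\cap G^{-1}z)=\infty\qquad\text{for $G\mu$-almost every }z.
\end{equation}
Indeed, $G\mu$ is almost surely absolutely continuous by Lemma \ref{lem:highlow}, so \eqref{eq:goal} holds on a set of positive Lebesgue measure.

For a half-open dyadic cube $Q$, let $f^Q$ be the function $f$ associated with $\mu|_Q$. If $Q$ has side length $2^{-n}$, we may dilate $\mu|_Q$ to the unit cube and multiply it by $2^{ns}$. The result is a Frostman measure, and the density of its projection is a rescaled copy of $2^{n(s-m)}f^Q$. So Theorem \ref{thm:projection} gives
\begin{equation*}
(\Prob\times\mu)\left\{(G,x)\in\Omega_\kappa\times Q:f^Q(Gx)>M2^{-n(s-m)}\right\}\lesssim_{q,\kappa}M^{-q}\mu(Q).
\end{equation*}
Let $\ve>0$, take $M=\ve\varphi(2^{-n})$, and sum over $Q$ and $n$. The series $\sum_n\varphi(2^{-n})^{-q}$ converges, since $\varphi$ is monotone. We apply the Borel--Cantelli lemma, and then let $\ve$ and $\kappa$ tend to $0$ along sequences. Writing $Q_n(x)$ for the dyadic cube of side $2^{-n}$ containing $x$, we find that
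\begin{equation}\label{eq:density}
\lim_{n\to\infty}\frac{f^{Q_n(x)}(Gx)}{g(2^{-n})}=0\qquad\text{for almost every }(G,x).
\end{equation}

Fix a typical $G$ and disintegrate $\mu=\int\mu_z\,dz$, where $\mu_z$ is supported on $K\cap G^{-1}z$. For almost every $z$, we have $\|\mu_z\|=f(z)$ and $\mu_z(Q)=f^Q(z)$ for all dyadic cubes $Q$. Thus, for $G\mu$-almost every $z$, the measure $\mu_z$ is nonzero, and \eqref{eq:density} says that $\mu_z(Q_n(x))/g(2^{-n})\to0$ for $\mu_z$-almost every $x$.

Fix such a $z$, let $\ve>0$, and let $K_N$ be the set of $x\in K\cap G^{-1}z$ such that $\mu_z(Q_n(x))\le\ve g(2^{-n})$ for all $n\ge N$. A set $U$ of diameter $r\in(2^{-n-1},2^{-n}]$ meets at most $2^d$ dyadic cubes of side $2^{-n}$. Hence, if $n\ge N$,
\begin{equation*}
\mu_z(U\cap K_N)\le2^d\ve g(2^{-n})\le2^{d+s-m}\ve g(r).
\end{equation*}
Single points of $K_N$ have no mass, since $g(2^{-n})\to0$. Summing over covers gives $\mu_z(K_N)\lesssim\ve\,\Hm^g(K\cap G^{-1}z)$. Letting $N\to\infty$ and then $\ve\to0$ proves \eqref{eq:goal}.
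\end{proof}

\bigskip

\section{Regular sets with small slices}

In this section we construct the example. At scale $r$, it will be covered by plates with $j$ sides of length $r$ and thickness $wr$. If $V$ contains a direction almost normal to these plates, each plate has a small projection, and so a typical fibre meets few of them. The plates can turn by an angle $w$ at each scale, and this allows them to find almost every $V$ infinitely often.

There are two types of construction, corresponding to the two terms in $p_*$.
\begin{itemize}
\item \textbf{Type I.} If $p_*=(\ell-s)/(\ell-m)$, set $j=\ell-1$ and $\theta=\ell-s$. Here $\beta<1$.
\item \textbf{Type II.} Otherwise, set $j=\ell$ and $\theta=1$. Here $\ell\le d-1$.
\end{itemize}
In both cases,
\begin{equation}\label{eq:parameters}
m\le j\le d-1,\qquad\theta=1-\max\{s-j,0\}>0,\qquad\gamma\theta=j-m+1.
\end{equation}

Fix a large integer $B$. Choose $M_n\in\{\lfloor B^\beta\rfloor,\lceil B^\beta\rceil\}$ for $n\ge0$ so that
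\begin{equation}\label{eq:counts}
\tfrac12B^{n\beta}\le M_0\cdots M_{n-1}\le2B^{n\beta}\qquad\text{for all }n.
\end{equation}
To do this, round up whenever the product so far is at most $B^{n\beta}$, and round down otherwise. We take $B$ so large that $\lfloor B/2d\rfloor^d\ge2B^s$ and, in Type I, $2M_n\le B$. Implicit constants may now depend on $B$.

\subsection{Choosing the blocks}
Assume that $\int_0^1\varphi(r)^{-\gamma}\frac{dr}{r}=\infty$, and let $\varphi_i=\varphi(B^{-2^{i+1}})$. By monotonicity and Cauchy condensation, $\sum_i2^i\varphi_i^{-\gamma}=\infty$. Choose positive $\ve_i\to0$ slowly enough that $\sum_i2^i(\ve_i/\varphi_i)^\gamma=\infty$, and set
\begin{equation*}
w_i=(\ve_i/\varphi_i)^{1/\theta}.
\end{equation*}
Then $w_i\to0$, and $\sum_i2^iw_i^{j-m+1}=\infty$ by \eqref{eq:parameters}.

Let $\Lambda_i$ be the largest power of two not exceeding $\min\{2^i,1/w_i\}$, and let $L_i=\lceil\log_B(1/w_i)\rceil$. The indices with $w_i<4^{-i}$ contribute a finite amount to the last series. All sufficiently large remaining indices satisfy $w_i<1$ and $1\le L_i\le\Lambda_i/2$. Let $I$ be the set of these indices, so that
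\begin{equation}\label{eq:diverge}
\sum_{i\in I}2^iw_i^{j-m+1}=\infty.
\end{equation}
For $i\in I$, divide the integers in $[2^i,2^{i+1})$ into $2^i/\Lambda_i$ consecutive \emph{blocks} of length $\Lambda_i$. When a block is fixed, we drop the index from $w$, $\Lambda$ and $L$.

Each block will be assigned a rotation $O$. We say that the block \emph{catches} $V$ if $O^{-1}V$ contains a vector $\nu$ with
\begin{equation}\label{eq:catch}
\nu_{j+1}=1,\qquad-\frac{\Lambda w}{2}\le\nu_1\le0,\qquad|\nu_k|\le w\quad\text{for }2\le k\le j.
\end{equation}

\begin{lem}\label{lem:catch}
The rotations can be chosen so that almost every $V$ is caught by infinitely many blocks.
\end{lem}

\begin{proof}
Consider the chart of the Grassmannian consisting of graphs over the $m$ coordinates with indices in $\{2,\ldots,m\}\cup\{j+1\}$. Each such graph contains a unique vector $\nu$ with $\nu_{j+1}=1$ and $\nu_k=0$ for $2\le k\le m$. The other entries of $\nu$ are among the coordinates of the chart. Condition \eqref{eq:catch} restricts one of them to an interval of length $\Lambda w/2\le1$, and $j-m$ of them to $[-w,w]$. The invariant measure has density bounded below on bounded subsets of the chart. So the subspaces containing a vector as in \eqref{eq:catch} have measure $\gtrsim\Lambda w^{j-m+1}$.

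Now choose the rotations independently according to Haar measure. For a fixed $V$, the events that the various blocks catch $V$ are independent, and the sum of their probabilities diverges by \eqref{eq:diverge}. The second Borel--Cantelli lemma and Fubini's theorem give the conclusion.
\end{proof}

\subsection{Constructing the set}
Fix rotations as in Lemma \ref{lem:catch}, and define the shears $S_tx=x+tx_1e_{j+1}$. For a block with first element $n_0$ and rotation $O$, set
\begin{equation*}
T_{n_0+k}=OS_{kw},\qquad0\le k<\Lambda.
\end{equation*}
If $n$ is in no block, let $T_n$ be the identity. Since $\Lambda w\le1$, every $T_n$ has determinant $1$, and both $T_n$ and $T_n^{-1}$ have norm at most $2$.

Let $Q=[0,1]^d$. The \emph{cells} of level $n$ will be translates of $B^{-n}T_nQ$, starting from one cell of level $0$. Each cell of level $n$ will contain $B^{\ell-1}M_n$ cells of level $n+1$, with disjoint interiors. We describe these children in the affine coordinates in which their parent is $Q$.

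First suppose that $n$ and $n+1$ lie in the same block, so that $T_{n+1}=T_nS_w$. The children are the sets $B^{-1}(a+S_wQ)$, where $a$ ranges over
\begin{align*}
&\{0,\ldots,B-1\}^j\times\{0,2,\ldots,2(M_n-1)\}\times\{0\}^{d-j-1}&&\text{in Type I},\\
&\{0,\ldots,B-1\}^{j-1}\times\{0,\ldots,M_n-1\}\times\{0\}^{d-j}&&\text{in Type II}.
\end{align*}
Since $S_wQ\subseteq[0,1]^j\times[0,2]\times[0,1]^{d-j-1}$, they lie in $Q$ and have disjoint interiors.

For every other $n$, the map $T_{n+1}$ is a rotation, so $B^{-1}T_n^{-1}T_{n+1}Q$ fits inside a cube of side $2d/B$. There are $\lfloor B/2d\rfloor^d\ge2B^s\ge B^{\ell-1}M_n$ such cubes in $Q$ with disjoint interiors. We place the required number of children in distinct cubes.

Let $E$ be the intersection over $n$ of the union of the cells of level $n$.

\begin{lem}
The set $E$ is compact and Ahlfors $s$-regular.
\end{lem}

\begin{proof}
By \eqref{eq:counts}, the number of cells of level $n$ is comparable to $B^{ns}$. Let $\mu$ be the law of the point of $E$ obtained by choosing a child uniformly at random at each level. The cells of level $n$ have disjoint interiors, volume $B^{-nd}$ and diameter at most $2\sqrt d\,B^{-n}$. So a ball of radius $B^{-n}$ meets $O(1)$ of them, and has measure $\lesssim B^{-ns}$. A closed ball of radius $2\sqrt d\,B^{-n}$ centered in $E$ contains one of them, and has measure $\gtrsim B^{-ns}$.
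\end{proof}

\begin{lem}\label{lem:plates}
Let $n=n_0+k$ belong to a block, with $0\le k<\Lambda/2$. Then $E$ is covered by $O(B^{ns}w^{\theta-1})$ translates of the plate
\begin{equation*}
P_n=B^{-n}T_n\left([0,1]^j\times\{0\}^{d-j}\right)+B(0,CwB^{-n}),
\end{equation*}
where $C$ is independent of $n$.
\end{lem}

\begin{proof}
As $L\le\Lambda/2$, the levels $n,\ldots,n+L$ all lie in the block. The descendants at level $n+L$ of a cell $x_0+B^{-n}T_nQ$ therefore have the form
\begin{equation*}
x_0+B^{-n}T_n\sum_{h=0}^{L-1}B^{-h-1}\left(a^{(h)}+hw\,a_1^{(h)}e_{j+1}\right)+B^{-n-L}T_{n+L}Q,
\end{equation*}
where $a^{(h)}$ is the digit chosen at level $n+h$. Group these descendants according to the values of $a^{(h)}_{j+1}$ for $0\le h<L$. In Type I there are at most $4B^{L\beta}\lesssim w^{-\beta}=w^{\theta-1}$ groups, by \eqref{eq:counts}. In Type II there is one group, and $\theta=1$.

The first $j$ coordinates of $\sum_hB^{-h-1}a^{(h)}$ form a point of $[0,1]^j$, and its other coordinates are constant within a group. The shear terms have total size at most $w\sum_hhB^{-h}\lesssim w$, and $B^{-L}\le w$. So each group lies in a translate of $P_n$. Since there are $O(B^{ns})$ cells of level $n$, the lemma follows.
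\end{proof}

\subsection{Covering the slices}

\begin{TN}
Suppose that $\int_0^1\varphi(r)^{-\gamma}\frac{dr}{r}=\infty$. Then there is a compact Ahlfors $s$-regular set $E\subseteq\R^d$ such that, for almost every $V$, we have $\Hm^g(E_{V,z})=0$ for almost every $z\in V$.
\end{TN}

\begin{proof}
Let $E$ be the set constructed above, and let $V$ be caught by infinitely many blocks. Consider one of these blocks, contained in $[2^i,2^{i+1})$, and let $\nu$ be as in \eqref{eq:catch}. Choose an integer $0\le k<\Lambda/2$ with $|\nu_1+kw|\le w$, and put $n=n_0+k$.

We have $T_ne_1=O(e_1+kwe_{j+1})$ and $T_ne_h=Oe_h$ for $2\le h\le j$, where $O$ is the rotation of the block. Since $|\nu|\ge1$, the unit vector $e=O\nu/|\nu|\in V$ satisfies
\begin{equation*}
|e\cdot T_ne_h|\le w\qquad\text{for }1\le h\le j.
\end{equation*}
Thus $\pi_VP_n$ has diameter $\lesssim B^{-n}$ and width $\lesssim wB^{-n}$ in the direction $e$. Its Lebesgue measure in $V$ is therefore $\lesssim wB^{-nm}$.

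Let $N_n(z)$ be the number of plates from Lemma \ref{lem:plates} which meet $\pi_V^{-1}z$. These plates cover $E_{V,z}$, and each has diameter at most $C'B^{-n}$, for a constant $C'\ge1$. Since $\varphi(C'B^{-n})\le\varphi_i$, we obtain
\begin{align*}
\int_VN_n(z)\,g(C'B^{-n})\,dz&\lesssim B^{ns}w^{\theta-1}\cdot wB^{-nm}\cdot B^{-n(s-m)}\varphi_i\\
&=w^\theta\varphi_i\\
&=\ve_i.
\end{align*}
The right side tends to $0$ along the blocks which catch $V$. By Fatou's lemma, for almost every $z$ the lower limit of $N_n(z)g(C'B^{-n})$ along the corresponding levels is $0$. Hence $\Hm^g(E_{V,z})=0$ for almost every $z$, and Lemma \ref{lem:catch} completes the proof.
\end{proof}

\end{document}
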